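\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fr}{\operatorname{Frob}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Surfaces of Picard number one over a given finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that over every finite field there are smooth surfaces in $\PP^3$ of arbitrarily large degree with geometric Picard number $1$.
More generally, we find hypersurfaces without primitive Tate classes in every even dimension.
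We also exhibit, over every finite field, elliptic surfaces of arbitrarily large geometric genus with geometric Picard number $2$.
\end{abstract}

\maketitle

\section{Introduction}

By the Noether--Lefschetz theorem, a very general surface of degree $d\geq 4$ in $\PP^3$ has Picard number $1$.
Over a countable field this does not produce a single example.
Over $\Q$, existence is due to Terasoma \cite{Te},
and explicit surfaces were found by Shioda in prime degree $d\geq 5$ \cite{Sh81}
and by van Luijk in degree $4$ \cite{vL}.

Over a fixed finite field the problem is of a different nature,
because there are only finitely many surfaces of each degree.
Monodromy arguments need a field which is large in terms of $d$.
Shioda's surfaces keep Picard number $1$ modulo the primes $p\equiv 1 \bmod d(d^2-3d+3)$ (cf.~\cite{Sh86}),
but for a given $p$ this allows only finitely many $d$.
Single surfaces can be treated by machine;
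in this way Abbott, Kedlaya and Roe found a quintic over $\F_2$ of geometric Picard number $1$ \cite{AKR}.
We ask whether a given finite field carries such surfaces of unbounded degree.
The answer is yes, and the same holds in higher dimensions:

\begin{Theorem}
\label{thm}
Let $k$ be a finite field and $n\geq 2$ an even integer.
Then there are smooth hypersurfaces $X\subset\PP^{n+1}_k$ of arbitrarily large degree
which have no primitive Tate classes over $\bar k$.
For $n=2$, they satisfy
\[
\Pic(X_{\bar k})=\Z\cdot\mathcal O(1).
\]
For large $x$, the number of degrees $d\leq x$ which occur is at least $c\,x/(\log x)^{3/4}$,
where $c>0$ depends only on $n$ and the characteristic of $k$.
\end{Theorem}

The hypersurfaces are defined over the prime field, by the equation
\begin{equation}
\label{eq:X}
X_d:\quad x_0^d+x_1^{d-1}x_2+x_2^{d-1}x_3+\dots+x_N^{d-1}x_1=0\qquad (N=n+1).
\end{equation}
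For $n=2$ these are the surfaces of \cite{Sh81}.
Their diagonal automorphisms split the primitive cohomology into lines on which Frobenius acts through Jacobi sums.
That Tate classes can then be read off from Stickelberger's theorem
is the basis of Shioda's algorithm \cite{Sh86}, which decides any one pair $(p,d)$.
Our contribution is a criterion which is uniform in $p$, $d$ and $n$:
under a congruence condition on $d$, there are no primitive Tate classes
exactly when $p$ has odd order modulo $d$ (Proposition \ref{prop:main}).

The theorem falls short of giving Picard number $1$ in every odd degree $d\geq 5$.
We leave that problem open, and explain in \ref{ss:rem} why no equation of the shape $x_0^d=f(x_1,\dots,x_N)$
over $\F_p$ is free of primitive Tate classes when $p$ has even order modulo $d$.

Section \ref{s:background} collects the facts on Gauss sums which we need.
Theorem \ref{thm} is proved in Section \ref{s:proof}.
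In Section \ref{s:ell} we obtain the analogous result for elliptic surfaces (Proposition \ref{prop:ell}).

\section{Background}
\label{s:background}

Let $q$ be a power of the prime $p$, and let $X\subset\PP^{n+1}$ be a smooth hypersurface of even dimension $n$ over $\F_q$.
For a prime $l\neq p$, let
\[
V\subset H^n_{\text{\'et}}(X_{\bar\F_q},\bar\Q_l)
\]
be the orthogonal complement of the class of a linear section.
We say that $X$ has {\it no primitive Tate classes} if no eigenvalue of $\Fr_q^*$ on $V$
is $q^{n/2}$ times a root of unity.
This property is not affected by a finite extension of $\F_q$.
It implies that the classes of all algebraic cycles of middle dimension on $X_{\bar\F_q}$ are proportional.
If $n=2$, then $\Pic(X_{\bar\F_q})/\Z\cdot\mathcal O(1)$ is finitely generated and torsion-free \cite[Thm.~1.8]{De},
so in this case the group vanishes.
The eigenvalues on $V$ are determined by the trace formula
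\begin{equation}
\label{eq:lef}
\#X(\F_{q^\nu})=1+q^\nu+\dots+q^{n\nu}+\operatorname{tr}\big((\Fr_q^*)^\nu\,|\,V\big)\qquad(\nu\geq 1).
\end{equation}

Let $\psi$ be the additive character of $\F_q$ obtained by composing the trace with a fixed non-trivial character of $\F_p$.
For a character $\chi$ of $\F_q^\times$, put $g(\chi)=\sum_{x\neq 0}\chi(x)\psi(x)$.
For $c\in\F_q^\times$ and $d\mid q-1$, orthogonality gives
\begin{equation}
\label{eq:fourier}
\psi(c)=\frac 1{q-1}\sum_\chi g(\chi)\bar\chi(c),
\qquad
\sum_{x\in\F_q}\psi(cx^d)=\sum_{\lambda^d=1,\;\lambda\neq 1}g(\lambda)\bar\lambda(c).
\end{equation}
By the Hasse--Davenport relation, passing from $\F_q$ to $\F_{q^\nu}$ and composing all characters with the norm
raises a product of an even number of Gauss sums to the $\nu$-th power (see \cite{We}).

We label characters by elements of the group $A=\Z_{(p)}/\Z$ of fractions with denominator prime to $p$.
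Fix a prime of $\bar\Q$ above $p$.
Let $v$ be its valuation, normalised by $v(q)=1$, and $\omega$ the corresponding Teichm\"uller character of $\F_q^\times$.
If $a\in A$ and $(q-1)a=0$, put $\chi_a=\omega^{-(q-1)a}$.
Write $\langle a\rangle\in[0,1)$ for the fractional part.
Define $s(0)=0$ and, for $a\neq 0$,
\[
s(a)=\frac 1f\sum_{i=0}^{f-1}\Big(\langle p^ia\rangle-\frac 12\Big),
\]
where $f\geq 1$ is any integer with $p^fa=a$.
Stickelberger's theorem \cite[Ch.~1]{La} reads
\begin{equation}
\label{eq:stick}
v(g(\chi_a))=\frac 12+s(a)\qquad(a\neq 0).
\end{equation}

Let $a_0,\dots,a_{n+1}$ be non-zero elements of $\frac1{q-1}\Z/\Z$ with sum zero, and let $M$ be a common denominator.
The Jacobi sum
\[
j(a_0,\dots,a_{n+1})=q^{-1}g(\chi_{a_0})\cdots g(\chi_{a_{n+1}})
\]
lies in the $M$-th cyclotomic field.
Its conjugates are the sums $j(ua_0,\dots,ua_{n+1})$ with $u\in(\Z/M\Z)^\times$.

\begin{Lemma}
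\label{lem:crit}
The quotient $j(a_0,\dots,a_{n+1})/q^{n/2}$ is a root of unity if and only if
\[
s(ua_0)+\dots+s(ua_{n+1})=0\quad\text{ for all }u\in(\Z/M\Z)^\times.
\]
\end{Lemma}

\begin{proof}
This is the usual criterion.
The quotient has absolute value $1$ at every place not above $p$.
By \eqref{eq:stick}, the displayed sums are the valuations of its conjugates.
Now apply Kronecker's theorem.
\end{proof}

We need three properties of the function $s$.
First, $s(-a)=-s(a)$.
Secondly, $s$ inherits the distribution relation
\[
\sum_{e\gamma=0}s(a+\gamma)=s(ea)\qquad(p\nmid e)
\]
from the first Bernoulli function.
By M\"obius inversion this becomes
\begin{equation}
\label{eq:dist}
\sum_{\ord(\gamma)=e}s(a+\gamma)=\sum_{b\mid e}\mu(e/b)\,s(ba).
\end{equation}
The third property is where the order of $p$ enters.

\begin{Lemma}
\label{lem:odd}
Let $d$ be odd and prime to $p$.
\begin{enumerate}[(i)]
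\item If $p$ has odd order modulo $d$, then $s(\beta)\neq 0$ for every non-zero $\beta\in\frac 1d\Z/\Z$.
\item If $p$ has even order modulo $d$, then $s$ vanishes on $\frac 1\ell\Z/\Z$ for some prime $\ell\mid d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f$ be the order of $p$ modulo $d$.
For $\beta\neq 0$, the integer $2df\,s(\beta)$ is the sum of the $f$ odd integers $2d\langle p^i\beta\rangle-d$.
This proves (i).
If $f$ is even, then $p$ has even order modulo some prime $\ell\mid d$, since $d$ is odd.
Then $-1$ is a power of $p$ modulo $\ell$, so $s(\beta)=s(-\beta)=-s(\beta)$ whenever $\ell\beta=0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}
\label{s:proof}

Throughout this section, $N=n+1\geq 3$ and $d\geq 3$ are odd. We put
\[
r=1-d,\qquad m=1+r+\dots+r^{N-1}=\frac{(d-1)^N+1}d.
\]
Thus $dm=1-r^N$, and $m\equiv N\bmod d$.
For surfaces, $m=d^2-3d+3$.

\begin{Proposition}
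\label{prop:main}
Assume that $p\nmid dm$ and that every prime factor of $m$ is greater than $2N+1$.
Then the hypersurface $X_d$ from \eqref{eq:X} is smooth over $\F_p$.
It has no primitive Tate classes if and only if $p$ has odd order modulo $d$.
\end{Proposition}

\subsection{Strategy}

The Frobenius eigenvalues of $X_d$ are Jacobi sums of order dividing $dm$.
We can choose $d$ so as to control the order of $p$ modulo $d$, but we have no such control modulo $m$.
We therefore eliminate $m$ by averaging.
If one eigenvalue gives a Tate class, then so do all its conjugates.
Summing the resulting relations over the conjugates which agree modulo $d$ and using \eqref{eq:dist},
we obtain a linear relation among the values of $s$ on $\frac 1d\Z/\Z$.
One coefficient of this relation outweighs all the others together.
This forces the values to vanish, against Lemma \ref{lem:odd}.

\subsection{Execution}
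\label{ss:exe}

We now prove Proposition \ref{prop:main}.
Indices $i\geq 1$ are read modulo $N$.
Write $M_i=x_i^{d-1}x_{i+1}$ and $G=M_1+\dots+M_N$.

At a singular point of $X_d$ we have $x_0=0$ and
\[
(d-1)x_i^{d-2}x_{i+1}+x_{i-1}^{d-1}=0\qquad(i\in\Z/N\Z).
\]
If one of $x_1,\dots,x_N$ vanishes, these equations show that all of them do.
Otherwise they give $M_{i-1}=rM_i\neq 0$ for all $i$, so that $p$ divides $1-r^N=dm$.
Hence $X_d$ is smooth.

Next we count points by Weil's method \cite{We}. Let $q\equiv 1\bmod dm$.
By \eqref{eq:fourier}, the number of $\F_q$-points on the affine cone over $X_d$ is
\begin{equation}
\label{eq:cone}
q^N+\frac 1q\sum_{\lambda^d=1,\;\lambda\neq 1}g(\lambda)\sum_{c\neq 0}\bar\lambda(c)\sum_{x\in\F_q^N}\psi(cG(x)).
\end{equation}
Split the inner sum according to the set $I\subseteq\Z/N\Z$ of those $i$ with $x_i\neq 0$.
If $I$ is a proper subset, it is a disjoint union of paths in the $N$-cycle.
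So there are integers $e_i$ $(i\in I)$ with $(d-1)e_i+e_{i+1}=1$ whenever $i,i+1\in I$.
The substitution $x_i\mapsto c^{-e_i}x_i$ shows that this part of the inner sum does not depend on $c$.
As $\lambda\neq 1$, it contributes nothing to \eqref{eq:cone}.

For $I=\Z/N\Z$, expand each factor $\psi(cM_i)$ by \eqref{eq:fourier} as a sum over characters $\theta_i$.
The sum over $x_i\in\F_q^\times$ vanishes unless $\theta_{i-1}=\theta_i^r$.
Therefore
\[
\sum_{x\in(\F_q^\times)^N}\psi(cG(x))=\sum_{\theta^{dm}=1}\bar\theta^m(c)\prod_{i=0}^{N-1}g(\theta^{r^i}).
\]
The sum over $c$ in \eqref{eq:cone} now selects $\lambda=\theta^{-m}$. Passing from the cone to $X_d$, we get
\[
\#X_d(\F_q)=1+q+\dots+q^n+\sum_{dma=0,\;ma\neq 0}j(-ma,\,a,\,ra,\dots,r^{N-1}a).
\]
The same formula holds over all extensions of $\F_q$.
By \eqref{eq:lef} and the Hasse--Davenport relation, these Jacobi sums are exactly the eigenvalues of $\Fr_q^*$ on $V$.

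A common prime factor of $d$ and $m$ would divide $N$, which is excluded by our hypothesis on $m$.
So we can write uniquely $a=\beta+\gamma$ with $d\beta=0$ and $m\gamma=0$.
Then
\[
ma=N\beta,\qquad r^ia=\beta+r^i\gamma,
\]
and $ma\neq 0$ means $\beta\neq 0$.
Let $D>1$ and $e\geq 1$ be the orders of the two components of $a$.
The multiples of $a$ by units modulo $dm$ are precisely the sums of an element of order $D$ and an element of order $e$.
By Lemma \ref{lem:crit}, the eigenvalue attached to $a$ is $q^{n/2}$ times a root of unity if and only if
\begin{equation}
\label{eq:rel}
s(N\beta)=\sum_{i=0}^{N-1}s(\beta+r^i\gamma)\quad
\text{ whenever }\ord(\beta)=D,\;\ord(\gamma)=e.
\end{equation}
If $p$ has even order modulo $d$, then Lemma \ref{lem:odd}(ii) shows that \eqref{eq:rel} holds with $D=\ell$ and $e=1$.
So there are primitive Tate classes.

Now let $p$ have odd order modulo $d$, and suppose that \eqref{eq:rel} holds for some $D$ and $e$.
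Multiplication by $r$ permutes the elements of order $e$, as $r^N\equiv 1\bmod m$.
Summing \eqref{eq:rel} over $\gamma$ and applying \eqref{eq:dist}, we find
\begin{equation}
\label{eq:avg}
\varphi(e)\,s(N\beta)=N\sum_{b\mid e}\mu(e/b)\,s(b\beta)\quad\text{ whenever }\ord(\beta)=D,
\end{equation}
where $\varphi$ is Euler's function.
Put
\[
S=\max\{|s(\beta)|:\ \ord(\beta)=D\}.
\]
By Lemma \ref{lem:odd}(i), $S>0$.
Since $N$ and $e$ are prime to $D$, multiplication by $N$ or by a divisor of $e$ permutes the elements of order $D$.

If $e=1$, then \eqref{eq:avg} says $s(N\beta)=Ns(\beta)$. Thus $S=NS$, which is absurd.
If $e$ has $w\geq 1$ distinct prime factors, choose $\beta$ with $|s(N\beta)|=S$.
The sum in \eqref{eq:avg} has $2^w$ terms with $\mu(e/b)\neq 0$, so $\varphi(e)S\leq 2^wNS$.
But all prime factors of $e$ exceed $2N+1$, whence
\[
\frac{\varphi(e)}{2^w}\geq\prod_{\ell\mid e}\frac{\ell-1}2>N.
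\]
This contradiction completes the proof of Proposition \ref{prop:main}. \qed

\subsection{Easy consequences}

For surfaces, $m=d^2-3d+3$ is never divisible by $2$ or $5$.
It is divisible by $3$ if and only if $d$ is, and by $7$ if and only if $d\equiv 4,6\bmod 7$.
Since the Picard number cannot drop under specialisation, we obtain:

\begin{Corollary}
\label{cor:surf}
Let $d>1$ be prime to $6p$, with $d\not\equiv 4,6\bmod 7$ and $p\nmid d^2-3d+3$.
If $p$ has odd order modulo $d$, then the surface
\[
w^d+x^{d-1}y+y^{d-1}z+z^{d-1}x=0
\]
has Picard number $1$ over $\bar\F_p$.
Every complex surface defined by an integral form of degree $d$ which is congruent to this one modulo $p$ has Picard number $1$ as well.
\end{Corollary}

Here is one admissible degree for each of the first primes.
\[
\begin{array}{c|ccccc}
\hline
p & 2 & 3 & 5 & 7 & 11\\
\hline
d & 7 & 23 & 19 & 19 & 5\\
\text{order of $p$ modulo $d$} & 3 & 11 & 9 & 3 & 1\\
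m & 31 & 463 & 307 & 307 & 13\\
\hline
\end{array}
\]

We can also fix the degree and let the dimension grow.

\begin{Corollary}
Let $d\geq 3$ be odd and prime to $p$, and assume that $p$ has odd order modulo $d$.
Then for infinitely many even $n$, there is a smooth hypersurface of degree $d$ and dimension $n$ over $\F_p$
with no primitive Tate classes.
\end{Corollary}

\begin{proof}
Let $N>\max(p,d)$ be a prime with $N\equiv 1\bmod 3$, and let $\ell$ be a prime factor of the odd number $m$.
If $r\equiv 1\bmod\ell$, then $\ell$ divides both $d$ and $N$, which is impossible.
So $r$ has order $N$ modulo $\ell$, and $\ell\equiv 1\bmod 2N$.
As $2N+1$ is divisible by $3$, we get $\ell>2N+1>p$.
Hence Proposition \ref{prop:main} applies.
\end{proof}

This covers, for instance, cubics over $\F_p$ for $p\equiv 1\bmod 3$, and septics over $\F_2$.

\subsection{Proof of Theorem \ref{thm}}
\label{ss:full}

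It is enough to treat $k=\F_p$. Put $B=p\,(2N+1)!$.
If $d>1$ and $d\equiv 1\bmod B$, then $r\equiv 0$ and $m\equiv 1\bmod B$,
so the hypotheses of Proposition \ref{prop:main} are satisfied.
It remains to count such $d$ for which $p$ has odd order.

Let $\mathcal P$ be the set of primes $\ell\nmid B$ such that $\ell\equiv 3\bmod 4$ and $p$ is a square modulo $\ell$.
Up to finitely many primes, it consists of the primes in a quarter of the invertible residue classes modulo $4p$.
Let $\mathcal D$ be the multiplicative monoid generated by $\mathcal P$.
For $\ell\in\mathcal P$, the order of $p$ modulo $\ell^i$ divides the odd number $\ell^{i-1}(\ell-1)/2$.
So $p$ has odd order modulo every $d\in\mathcal D$.

By a theorem of Landau, in the form given by Wirsing \cite{Wi},
the number of integers up to $x$ all of whose prime factors lie in such a set of primes of density $\delta>0$
is asymptotic to a positive constant times $x/(\log x)^{1-\delta}$.
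Here $\delta=1/4$.
The image of $\mathcal D$ in the finite group $(\Z/B\Z)^\times$ is a subgroup.
Hence there is a finite subset $\mathcal D_0\subset\mathcal D$ such that every element of $\mathcal D$
becomes congruent to $1$ modulo $B$ after multiplication by some element of $\mathcal D_0$.
It follows that for large $x$,
\[
\#\{d\in\mathcal D:\ 1<d\leq x,\ d\equiv 1\bmod B\}\geq c\,x/(\log x)^{3/4}
\]
with $c>0$.
For all these $d$, the hypersurface $X_d$ is smooth and has no primitive Tate classes.
The assertion on the Picard group follows as explained in Section \ref{s:background}. \qed

\subsection{Remark}
\label{ss:rem}

The condition on the order of $p$ cannot be removed by changing the form $G$.
Let $X$ be any smooth hypersurface $x_0^d=f(x_1,\dots,x_N)$ over $\F_p$, with $d$ odd and prime to $p$.
For a non-trivial character $\chi$ of $\mu_d$, the eigenspace $V_\chi\subset V$ has the same dimension as for the Fermat hypersurface,
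namely the odd number $m$.
Suppose that $p$ has even order modulo $d$.
Choose a prime $\ell\mid d$ and $\nu$ with $p^\nu\equiv-1\bmod\ell$, and let $\chi$ have order $\ell$.
The isometry $\Phi=(p^{-n/2}\Fr_p^*)^\nu$ interchanges $V_\chi$ and its dual $V_{\bar\chi}$.
So $\Phi^2$ preserves the non-degenerate bilinear form $(y,z)\mapsto y\cup\Phi z$ on $V_\chi$,
and its eigenvalues there are permuted by inversion.
As $m$ is odd, one of them is $\pm1$.
Thus $X$ has a primitive Tate class.

\section{Elliptic surfaces}
\label{s:ell}

Let $Y\to\PP^1$ be a relatively minimal elliptic surface with section, and let $h=\chi(\mathcal O_Y)\geq 1$, so that $p_g(Y)=h-1$.
The smallest possible Picard number is $2$.
It is attained exactly when all fibres are irreducible and the Mordell--Weil group is trivial.

\begin{Proposition}
\label{prop:ell}
For every prime $p$, there are such surfaces over $\F_p$ with geometric Picard number $2$ and $h$ arbitrarily large.
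For large $x$, the number of values $h\leq x$ which occur is at least $c\,x/(\log x)^{3/4}$, where $c=c(p)>0$.
If $p\equiv 1\bmod 3$, then every $h$ with $\gcd(6h-1,5p)=1$ occurs.
\end{Proposition}

\begin{proof}
Put $d=6h-1$.
For the first two assertions, take $d$ in the monoid $\mathcal D$ of \ref{ss:full} (with $N=3$).
The set $\mathcal P$ contains all large primes $\ell\equiv-1\bmod 12p$.
Multiplying by a fixed one of them where necessary, we see that $\mathcal D$ contains the required number of integers $d\equiv 5\bmod 6$.
We use the Weierstrass equations
\begin{align}
y^2+y&=x^3+t^d && (p=2),\label{eq:2}\\
y^2&=x^3-x+t^d && (p=3),\label{eq:3}\\
y^2&=x^3+x+t^d && (p\geq 5).\label{eq:5}
\end{align}
For the last assertion, take any $d=6h-1$ prime to $5p$ and use
\begin{equation}
\label{eq:j0}
y^2=x^3+t^d+1.
\end{equation}

Each of these affine surfaces is smooth.
In the chart $u=1/t$, with $x,y$ multiplied by $u^{2h},u^{3h}$, the term $t^d$ becomes $u$.
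So the Weierstrass model $Y$ is smooth along the fibre at $\infty$ as well, and this fibre is a cuspidal cubic.
Thus $Y$ is a relatively minimal elliptic surface with $\chi(\mathcal O_Y)=h$ and $b_1(Y)=0$.
The zero section and the fibre at $\infty$ together have $2q+1$ points over $\F_q$.
Hence, if the affine surface has $q^2+T$ points, then $T$ is the trace of Frobenius
on the orthogonal complement of the fibre and the zero section in $H^2$.
In each case we write $T$ as a sum of products of an even number of Gauss sums.
As in \ref{ss:exe}, the summands are then the eigenvalues,
and we have to show that none of them is $q$ times a root of unity.

We take $q-1$ divisible by the prime-to-$p$ part of $12d$.
Below, $\beta$ runs over the non-zero elements of $\frac 1d\Z/\Z$.

For \eqref{eq:2} and \eqref{eq:3}, count the solutions of the Artin--Schreier equation in $y$, respectively $x$.
By \eqref{eq:fourier} this gives
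\[
T=\sum_{\beta,\,\pm}g(\chi_{\pm1/3})g(\chi_\beta),\quad\text{ respectively }\quad
T=2\sum_\beta g(\chi_{1/2})g(\chi_\beta).
\]
We have $s(\pm\frac13)=0$ for $p=2$, and $s(\frac12)=0$.
So the eigenvalues have valuation $1+s(\beta)$, which is different from $1$ by Lemma \ref{lem:odd}(i).

For \eqref{eq:5}, we combine \eqref{eq:fourier} with its consequence
\[
\sum_{x\in\F_q}\psi(cx^3+cx)=1+\frac 1{q-1}\sum_\eta g(\eta)g(\eta^{-3})\eta^2(c).
\]
Summing over $c\neq 0$ as in \eqref{eq:cone}, we find
\[
T=\sum_\beta\;\sum_{2\alpha=\beta+1/2}j(\tfrac12,\beta,\alpha,-3\alpha).
\]
Write $\beta=2\delta$ with $d\delta=0$, so that $\alpha=\delta\pm\frac14$.
All terms for which $\beta$ has a given order $D$ are conjugate.
If they are $q$ times roots of unity, then Lemma \ref{lem:crit} gives
\[
s(\beta)+s(\delta\pm\tfrac14)-s(3\delta\mp\tfrac14)=0.
\]
Add the relations for the two signs and apply \eqref{eq:dist} with $e=4$. The result is
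\begin{equation}
\label{eq:ell}
s(\beta)+s(2\beta)+s(3\beta)-s(6\beta)=0\quad\text{ whenever }\ord(\beta)=D.
\end{equation}
By Lemma \ref{lem:odd}(i), the function $b\mapsto s(b/D)$ on $(\Z/D\Z)^\times$ is non-zero.
Let $\xi$ be a character occurring in its Fourier expansion.
Then \eqref{eq:ell} gives
\[
1+\xi(2)+\xi(3)-\xi(2)\xi(3)=0.
\]
So $\xi(2)\neq 1$, and the root of unity $\xi(3)=(\xi(2)+1)/(\xi(2)-1)$ is purely imaginary, hence of order $4$.
This is impossible, because all prime factors of $D$ are congruent to $3$ modulo $4$.

Finally, for \eqref{eq:j0} the same method gives
\[
T=\sum_{\beta,\,\pm}j(\tfrac12,\pm\tfrac13,\beta,\pm\tfrac16-\beta).
\]
Every term is conjugate to one with the upper sign and $\beta=1/D$, where $1<D\mid d$.
Here $D\geq 7$, as $d$ is prime to $30$.
Since $p\equiv 1\bmod 6$, formula \eqref{eq:stick} shows that the valuation of this term is the average over $i$ of
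\[
\tfrac12+\tfrac13+\langle p^i/D\rangle+\langle\tfrac16-p^i/D\rangle-1.
\]
This number is $0$ if $\langle p^i/D\rangle<\frac16$, and $1$ otherwise.
The first alternative occurs for $i=0$. So the valuation is less than $1$, and the proof is complete.
\end{proof}

\end{document}
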